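\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\odiam}{\overrightarrow{\mathrm{diam}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{The exact Erd\H{o}s--Pach--Pollack--Tuza bound\\ for oriented diameter at large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ai, Chen and Feng recently showed that every bridgeless graph of order $n$ and minimum degree $\delta$ has a strong orientation of diameter at most $3n/(\delta+1)+10^{17}$. We determine the optimal additive constant for all $\delta$ above an absolute threshold: it is $-1$, with no restriction on $n$. For these degrees, the bound of Erd\H{o}s, Pach, Pollack and Tuza on the diameter therefore holds unchanged for the oriented diameter. We also find the extremal value for almost every order. If $\delta$ is large and $n=k(\delta+1)+r$ with $k\ge1$ and $0\le r\le\delta-\delta^{2/3}$, then the largest possible oriented diameter is exactly $3k-1$.
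\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, apart from auxiliary loopless multigraphs. A graph is \emph{bridgeless} if it is connected and stays connected when any one edge is deleted. An orientation $D$ is \emph{strong} if the directed distance $\dist_D(x,y)$ is finite for all vertices $x,y$, and the largest of these distances is $\diam(D)$. By a theorem of Robbins~\cite{Rob39}, the graphs with a strong orientation are exactly the bridgeless ones. For such a graph $G$, the least diameter of a strong orientation is its \emph{oriented diameter} $\odiam(G)$.

Erd\H{o}s, Pach, Pollack and Tuza~\cite{EPPT89} bounded the diameter of a connected graph of order $n$ and minimum degree $\delta\ge2$ by $\lfloor 3n/(\delta+1)\rfloor-1$. For the oriented diameter, Bau and Dankelmann~\cite{BD15} obtained the bound $11n/(\delta+1)+9$. The coefficient was lowered to $7$ by Surmacs~\cite{Sur17} and to $6+\varepsilon$ by Cochran~\cite{Coc24}. Cochran and Wang~\cite{CW26} reached $(3+\varepsilon)n/(\delta-2)+C_\varepsilon$ and conjectured the bound $3n/(\delta+1)+C$ for an absolute constant $C$. Their conjecture was settled by Ai, Chen and Feng.

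\begin{theorem}[\cite{ACF26}]\label{thm:ACF}
If $G$ is a bridgeless graph of order $n$ and minimum degree $\delta$, then $\odiam(G)\le 3n/(\delta+1)+10^{17}$.
\end{theorem}

Their proof yields the constant $3.51\cdot10^{16}$, and to our knowledge no smaller one has been found since. In the other direction, they gave the following example. Arrange $k\ge2$ copies of $K_{\delta+1}$ in a ring, delete an edge $a_ib_i$ from the $i$-th copy, and add the edges $b_ia_{i+1}$, with indices modulo $k$. A strong orientation must direct all added edges the same way round the ring, so returning from the head of one of them to its tail takes at least $3k-1=3n/(\delta+1)-1$ steps. Thus the additive constant is at least $-1$ for every $\delta\ge2$.

Our main result shows that $-1$ is the true value for all large $\delta$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta_0$ such that, for every integer $\delta\ge\delta_0$, every bridgeless graph $G$ of order $n$ and minimum degree at least $\delta$ satisfies
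\[
\odiam(G)\le\Bigl\lfloor\frac{3n}{\delta+1}\Bigr\rfloor-1
\qquad\text{and}\qquad
\odiam(G)\le3\Bigl\lfloor\frac{n+\delta^{2/3}}{\delta+1}\Bigr\rfloor-1 .
\]
\end{theorem}

The first inequality is precisely the bound of~\cite{EPPT89}. The second solves the extremal problem for all but a vanishing proportion of the residues of $n$ modulo $\delta+1$.

\begin{corollary}\label{cor:exact}
Let $\delta\ge\delta_0$ and $n=k(\delta+1)+r$, where $k\ge1$ and $0\le r\le\delta-\delta^{2/3}$. The largest oriented diameter of a bridgeless graph of order $n$ and minimum degree at least $\delta$ equals $3k-1$.
\end{corollary}

For the lower bound, take $K_n$ if $k=1$, and otherwise enlarge one clique of the ring by $r$ vertices. The case $k=1$ is already known in a sharper form: Czabarka, Dankelmann and Sz\'ekely~\cite{CDS19} proved that the minimum degree needed to guarantee an orientation of diameter two is $n/2+\Theta(\ln n)$.

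The logarithmic obstruction in their theorem persists for every $k$, so some residues must be excluded. Let $d=\delta+1$ be large and let $1\le m\le\log_4(d/2)$. Take a sequence of disjoint cliques of orders
\[
d-2-m,\ \ \underbrace{2,\ d-3,\ 1,\ \dots,\ 2,\ d-3,\ 1}_{k-1\text{ triples}},\ \ 2,\ d-1,\ 1,
\]
and join consecutive cliques completely. Fix a set $Z$ of $2m$ vertices in the third clique, and join each vertex of the first clique to an $m$-subset of $Z$, using every such subset at least once. This graph is bridgeless, with minimum degree $\delta$ and order $(k+1)d-m$. Let $w$ be the vertex of the fourth clique. In any orientation, some $m$ of the edges between $Z$ and $w$ all enter $w$ or all leave $w$. For a vertex $x$ of the first clique joined to this subset, one of the two directed distances between $x$ and $w$ is at least three. Every path between $x$ and the last vertex of the sequence passes through $w$, so the oriented diameter is at least $3k$.

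The threshold $\delta_0$ given by our proof is effective but very large, and we do not compute it. Some threshold is necessary, since $\odiam(K_4)=3$. For $\delta<\delta_0$ we do not improve the constant in Theorem~\ref{thm:ACF}. The two theorems together give $\odiam(G)\le(3n+K)/(\delta+1)-1$ for all $\delta\ge2$, with an absolute constant $K$.

Here is an outline of the proof, which does not use Theorem~\ref{thm:ACF}. In~\cite{ACF26} an oriented core is enlarged step by step. We instead fix the whole orientation at the start and then examine the distance levels from one vertex. In an undirected graph, three consecutive levels contain a closed neighbourhood, and hence at least $d$ vertices. In an orientation this fails because an arc may point back over many levels. We control such arcs in three ways. Edges on no short cycle are directed by a nowhere-zero flow in a sparse quotient, so that boundedly many of them pass any place where the levels have size $O(d)$. At such places, almost all other edges are directed at random, so that a large family of edge-disjoint short paths contains a directed one. After the levels have been adjusted, any three consecutive ones then have at least $d-O(d^{0.1})$ vertices. Finally, these small deficits could accumulate along chains of near-cliques separated by small vertex sets. We prevent this by directing some shortcuts of every such chain alternately forwards and backwards.

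Several ingredients have precedents. Balance across cuts underlies the diameter bounds for Eulerian oriented graphs; see Dankelmann~\cite{Dan05}. Random directions are used to create short paths in~\cite{CDS19} and in~\cite[Section~6]{ACF26}. Our classes of near twins are an approximate version of the true-twin quotient in~\cite[Section~3]{ACF26}, and the alternating shortcuts resemble the alternating rungs in~\cite[Section~4]{ACF26}.

Section~\ref{sec:strands} selects the shortcuts, and Section~\ref{sec:orientation} directs the remaining edges. Section~\ref{sec:narrow} studies the orientation where the levels are not too large. Section~\ref{sec:bags} adjusts the levels, Section~\ref{sec:steady} bounds the accumulated deficit, and Section~\ref{sec:completion} deduces Theorem~\ref{thm:main}.

\section{Strands and shortcuts}\label{sec:strands}

From now on, $G$ is a bridgeless graph of order $n$ and minimum degree at least $d-1$, where $d$ is sufficiently large. We write $N[v]$ for the closed neighbourhood of $v$ in $G$. Intervals consist of integers, and all constants implicit in $O(\cdot)$ are absolute. Put
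\[
t=\lceil d^{0.1}\rceil,\qquad \eta=d^{0.6},\qquad\theta=d^{0.62},\qquad\beta=d^{0.64}.
\]

Two vertices $u,v$ are \emph{close} if $|N[u]\cap N[v]|\ge\theta$, and they are \emph{near twins} if $|N[u]\triangle N[v]|\le\theta$. Near twins are close. A \emph{class} is an equivalence class of the transitive closure of the near-twin relation, and it is \emph{small} if it has fewer than $d/2$ vertices. In the \emph{class graph}, two distinct classes are adjacent if a vertex of one is close to a vertex of the other.

A \emph{strand} is a component of the subgraph of the class graph induced by the classes of degree at most two. It is a path or a cycle. We number its classes consecutively along it, starting anywhere in the case of a cycle, and call these numbers \emph{positions}. If two vertices lie in classes from an interval of positions, then they are joined by a sequence of vertices from the classes of this interval in which consecutive terms are close.

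A \emph{shortcut} is a path of length one or two in $G$ whose vertices all lie in classes of one strand and whose ends lie in two different small classes. Its \emph{span} is the smallest interval containing the positions of the classes of all its vertices. A shortcut directed from one end to the other is \emph{ascending} if its first vertex has a smaller position than its last, and \emph{descending} otherwise.

\begin{lemma}\label{lem:shortcuts}
There is a family $\mathcal S$ of directed shortcuts, with edge set $Q$, such that the following hold.
\begin{enumerate}
\item Members of $\mathcal S$ in the same strand have disjoint spans. In particular, the members of $\mathcal S$ are vertex-disjoint.
\item Let $K$ be an interval of positions in a strand. Suppose that the members of $\mathcal S$ with span inside $K$ are all ascending or all descending. Then some set of at most two positions in $K$ meets every span of a shortcut that lies inside $K$.
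\item Two distinct close vertices have at least $\theta/2$ common neighbours in $G-Q$, and $G-Q$ is bridgeless.
\end{enumerate}
\end{lemma}

\begin{proof}
In each strand, repeat the following for as long as possible. Among the shortcuts whose span lies strictly to the right of all spans chosen so far, choose one whose span has the smallest right end. Direct the chosen shortcuts so that they are alternately ascending and descending. This gives (i).

Every span $[a,b]$ of a shortcut contains the right end of a chosen span. Indeed, this shortcut remains available until a span with right end at least $a$ is chosen, and by minimality that right end is at most $b$. If $K$ contained three chosen right ends, it would contain two consecutive chosen spans, one ascending and one descending. So the chosen right ends in $K$ form the set required in (ii).

By (i), each vertex is incident with at most two edges of $Q$. Hence distinct close vertices keep at least $\theta-6\ge\theta/2$ common neighbours. A cut of $G-Q$ with at most one edge therefore separates no close pair, and so it separates no two vertices of one strand. It is then crossed by no edge of $Q$, which is impossible as $G$ is bridgeless.
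\end{proof}

\section{Construction of the orientation}\label{sec:orientation}

We use two classical results. Chv\'atal and Thomassen~\cite{CT78} proved that every graph has an orientation in which each edge lying on a cycle of length $k$ lies on a directed cycle of length at most $(k-2)2^{\lfloor(k-1)/2\rfloor}+2$. For $k\le18$ this is at most $4098$, and we put
\[
\rho=9\cdot4098 .
\]
Seymour's $6$-flow theorem~\cite{Sey81} says that every bridgeless multigraph has an orientation carrying a circulation with values in $\{1,\dots,5\}$. In such an orientation, the number of arcs entering any vertex set is at most five times the number leaving it.

Let $G_0$ be the spanning subgraph formed by the edges lying on cycles of length at most $18$ in $G-Q$, and let $E_1$ consist of the other edges of $G-Q$. The edges of $E_1\cup Q$ are called \emph{exceptional}. The edges of $Q$ already have directions, and we now treat $G_0$ and $E_1$ in turn.

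A vertex is \emph{light} if at most $d^2$ vertices lie within distance $18$ of it in $G_0$. For $a\ne b$ and $1\le k\le9$, let $m_k(a,b)$ be the maximum number of edge-disjoint $a$--$b$ paths of length at most $k$ in $G-Q$, and fix a family $\mathcal P_k(a,b)$ attaining it. The union of two such paths decomposes into cycles of length at most $18$. Thus the family lies in $G_0$ whenever $m_k(a,b)\ge2$. Put $\varepsilon=3^{-9}/2$.

\begin{lemma}\label{lem:random}
Each edge of $G_0$ can be either \emph{reserved} or given a provisional direction so that the following holds. Whenever $a$ is light and $m=m_k(a,b)\ge t$, at least $\varepsilon m$ paths of $\mathcal P_k(a,b)$ consist of reserved edges, and at least $\varepsilon m$ are provisionally directed from $a$ to $b$.
\end{lemma}

\begin{proof}
Choose one of the three states uniformly and independently for each edge. A given path has either of the two required patterns with probability at least $2\varepsilon$, and the paths of one family behave independently. By Chernoff's inequality~\cite{AS16}, the condition for $(a,b,k)$ fails with probability at most $2e^{-\varepsilon t/4}$.

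If the families of two such triples $(a,b,k)$ and $(a',b',k')$ share an edge, then $a'$ is within distance $18$ of $a$ in $G_0$, and $b'$ is within distance $9$ of $a'$. As $a$ and $a'$ are light, each failure event is mutually independent of all but at most $9d^4$ others. Since $2e^{1-\varepsilon t/4}(9d^4+1)\le1$, the Lov\'asz local lemma~\cite{AS16} gives an outcome with no failure.
\end{proof}

Fix such an assignment. An edge $uv$ of $G_0$ is \emph{secure} if there are two edge-disjoint $u$--$v$ paths of length at most nine consisting of reserved edges. For every insecure edge of $G_0$, choose a cycle of length at most $18$ through it in $G_0$, called its \emph{repair cycle}. Let $H$ consist of the reserved edges and the repair cycles. Orient $H$ by the theorem of Chv\'atal and Thomassen, and let every other edge of $G_0$ keep its provisional direction.

Next choose a maximal set of vertices, called \emph{centres}, at pairwise distance at least three in $G_0$. Assign each vertex to a nearest centre in $G_0$, which is at distance at most two. The vertices assigned to one centre form a \emph{cluster}. An edge of $E_1$ joins different clusters, and no two edges of $E_1$ join the same pair of clusters, since otherwise an edge of $E_1$ would lie on a cycle of length at most ten in $G-Q$.

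Identify each cluster to a vertex, and let $F$ be a maximal forest in the resulting image of $G_0$. Let $M$ be the multigraph on the clusters formed by $E_1$ and two copies of each edge of $F$. A partition of the clusters into two nonempty sets is either crossed by an edge of $F$, or crossed in $G-Q$ only by edges of $E_1$. Hence $M$ is bridgeless. Orient $M$ by Seymour's theorem, and give the edges of $E_1$ their directions in $M$. This completes an orientation $D$ of $G$.

\begin{lemma}\label{lem:strong}
For every edge $uv$ of $G_0$, both $\dist_D(u,v)$ and $\dist_D(v,u)$ are at most $\rho$. Moreover, $D$ is strong.
\end{lemma}

\begin{proof}
Whether or not $uv$ is secure, its ends are joined by a path of at most nine edges, each lying on a cycle of length at most $18$ in $H$. Each of these edges lies on a directed cycle of length at most $4098$, which gives the first assertion. In particular, every component of $G_0$ is strongly oriented. The orientation of $M$ is strong, since every cut has an arc in each direction. Each of its arcs is either an arc of $D$ or joins two clusters in one component of $G_0$. Hence $D$ is strong.
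\end{proof}

\section{Narrow levels}\label{sec:narrow}

Put $\ell=\diam(D)$, and fix a shortest directed path $v_0v_1\dots v_\ell$ between two vertices at distance $\ell$. The \emph{level} of a vertex $z$ is $f(z)=\dist_D(v_0,z)\in[0,\ell]$, so that $f(v_i)=i$. The level rises by at most one along an arc of $D$. It changes by at most $\rho$ along an edge of $G_0$, and by Lemma~\ref{lem:shortcuts}(iii) it differs by at most $2\rho$ on two close vertices. Write
\[
Z_i(\tau)=[i-\tau\rho,\,i+\tau\rho]\qquad\text{and}\qquad V_i(\tau)=f^{-1}(Z_i(\tau)).
\]
An edge $uv$ \emph{meets} $Z_i(\tau)$ if the closed interval between $f(u)$ and $f(v)$ intersects $Z_i(\tau)$. This includes edges which jump over $Z_i(\tau)$.

A level $j$ is \emph{heavy} if $|f^{-1}(j)|\ge2d(2000\rho+1)$. An index $i\in[0,\ell]$ is \emph{wide} if $Z_i(1000)$ contains a heavy level, and \emph{narrow} otherwise. If $i$ is narrow, then $|V_i(1000)|=O(d)$, and so every vertex of $V_i(900)$ is light.

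\begin{lemma}\label{lem:few}
Let $i$ be narrow.
\begin{enumerate}
\item Only $O(1)$ exceptional edges meet $Z_i(900)$.
\item A subset of $V_i(900)$ in which no two vertices are close has $O(1)$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Edges of $E_1$.} Let $c(\tau)$ be the number of centres in $V_i(\tau)$. Let $e(\tau)$ count the edges of $E_1$ meeting $Z_i(\tau)$, and let $e'(\tau)$ count those with both ends in $V_i(\tau)$. Give each cluster the level of its centre, which is within $2\rho$ of the level of each of its vertices. Let $U_j$ be the set of clusters of level at most $j$.

Along an arc of $M$ the cluster level rises by at most $5\rho$, whether the arc comes from $E_1$ or from $F$. Therefore, for $j\in Z_i(\tau+3)$, an arc leaving $U_j$ joins clusters with centres in $V_i(\tau+8)$. As $F$ is a forest, there are at most $2c(\tau+10)+e'(\tau+10)$ such arcs, and the whole cut at $U_j$ has at most six times as many edges. An edge counted by $e(\tau)$ either belongs to one of these $O(1)$ cuts, or joins two clusters of equal level and has both ends in $V_i(\tau+4)$. Hence
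\begin{equation}\label{eq:e}
e(\tau)=O\bigl(c(\tau+10)+e'(\tau+10)\bigr)\qquad(\tau\le990).
\end{equation}

The closed neighbourhoods of the centres in $G_0$ are disjoint, so only $O(1)$ centres in $V_i(990)$ have degree at least $d/2$ in $G_0$. Each of the others is incident with at least $d/3$ edges of $E_1$. Thus
\begin{equation}\label{eq:c}
c(\tau)=O\bigl(1+e(\tau)/d\bigr)\qquad(\tau\le990).
\end{equation}

A graph on $N$ vertices without a four-cycle has $O(N^{3/2})$ edges~\cite{KST54}, so $e'(1000)=O(d^{3/2})$. Also $c(1000)=O(d)$, and $e'(\tau)\le c(\tau+2)^2$ because each pair of clusters carries at most one edge of $E_1$. Applying \eqref{eq:e} and \eqref{eq:c} alternately gives
\[
e(990)=O(d^{3/2}),\quad c(990)=O(d^{1/2}),\quad e(978)=O(d),\quad c(978)=O(1),\quad e(966)=O(1).
\]

\emph{Part \textup{(ii)}.} By the last estimate, each vertex of $V_i(900)$ has at least $d/2$ neighbours in $V_i(901)$. This set has at most $Cd$ vertices for an absolute integer $C$. But $4C$ vertices of $V_i(900)$, no two of them close, would together have at least $2Cd-(4C)^2\theta>Cd$ neighbours in it.

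\emph{Edges of $Q$.} Let $\mathcal X$ be the set of classes which belong to strands and intersect $V_i(900)$. These classes have degree at most two, so at least a third of them form an independent set in the class graph. By (ii), $|\mathcal X|=O(1)$. Suppose that an edge $uv$ of a member of $\mathcal S$ meets $Z_i(900)$. Join $u$ to $v$ by a sequence of consecutively close vertices from the classes in the span of this member. The level changes by at most $2\rho$ at each step, so some term lies in $V_i(900)$. Thus the span contains the position of a class of $\mathcal X$. By Lemma~\ref{lem:shortcuts}(i), this happens for $O(1)$ members of $\mathcal S$, which proves (i).
\end{proof}

We next show that the repair cycles destroy few of the random paths near a narrow index.

\begin{lemma}\label{lem:paths}
Let $i$ be narrow, let $a\in V_i(800)$, let $b\ne a$, and let $k\le4$. If $G$ has $m$ edge-disjoint $a$--$b$ paths of length at most $k$, then $D$ has at least $\varepsilon m-O(t)$ edge-disjoint directed paths from $a$ to $b$ of length at most $k$.
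\end{lemma}

\begin{proof}
We claim that $O(t)$ insecure edges have both ends in $V_i(850)$. Let $Y$ be a maximal subset of $V_i(850)$ with no two vertices close, so that $|Y|=O(1)$. For each $v\in V_i(850)$ choose $y(v)\in Y$ equal or close to $v$. Suppose that $t$ insecure edges $a_1b_1,\dots,a_tb_t$ satisfy $y(a_j)=y$ and $y(b_j)=y'$ for all $j$. For each $j$, form a walk in $G-Q$ visiting
\[
a_1,\ y,\ a_j,\ b_j,\ y',\ b_1
\]
in this order. The middle step uses the edge $a_jb_j$. Each of the other four steps passes through a common neighbour, or is omitted if its ends coincide. Since $\theta/2\ge6t+2$, all these common neighbours can be chosen distinct from each other and from $y$, $y'$ and all $a_j,b_j$. The $t$ walks are then edge-disjoint, so $m_9(a_1,b_1)\ge t$. As $a_1$ is light and $\varepsilon t\ge2$, Lemma~\ref{lem:random} makes $a_1b_1$ secure, a contradiction. So there are at most $|Y|^2t$ insecure edges in $V_i(850)$, as claimed.

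If one of the given paths contains an exceptional edge, then its first such edge has an end in $V_i(804)$. Lemma~\ref{lem:few} therefore gives $m_k(a,b)\ge m-O(1)$, and we may assume that $m_k(a,b)\ge t$. At least $\varepsilon m_k(a,b)$ paths of $\mathcal P_k(a,b)$ are provisionally directed from $a$ to $b$. Such a path keeps its direction unless it shares an edge with a repair cycle. That cycle then lies in $V_i(850)$, so by the claim only $O(t)$ paths are lost.
\end{proof}

\begin{corollary}\label{cor:block}
Let $i$ be narrow and $k\le4$. Suppose that $|f(a)-f(b)|>k$ and that $a$ or $b$ lies in $V_i(700)$. Then some set of $O(t)$ edges meets every $a$--$b$ walk of length at most $k$ in $G$. In particular, if $k\ge2$, then $|N[a]\cap N[b]|=O(t)$.
\end{corollary}

\begin{proof}
Assume that $f(a)<f(b)$, so that $\dist_D(a,b)>k$. If $a\in V_i(800)$, then a maximal family of edge-disjoint $a$--$b$ paths of length at most $k$ has $O(t)$ members by Lemma~\ref{lem:paths}, and we take its edges. Otherwise $b\in V_i(700)$, and each of the walks contains an exceptional edge with an end in $V_i(704)$. There are $O(1)$ such edges.
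\end{proof}

\section{Replacing levels by bags}\label{sec:bags}

Even in a randomly oriented clique, a positive proportion of the neighbours of $v_0$ have level two. We therefore move vertices between levels before counting. Call a narrow index $i$ with $0<i<\ell$ \emph{full} if $|N[v_{i-1}]\cap N[v_{i+1}]|\ge\eta$.

\begin{lemma}\label{lem:bags}
There is a function $g:V(G)\to[0,\ell]$ with $|g-f|\le\rho+1$ such that the \emph{bags} $B_j=g^{-1}(j)$ and the \emph{windows} $W_j=B_{j-1}\cup B_j\cup B_{j+1}$ have the following properties.
\begin{enumerate}
\item If $i$ is full, then $|W_i|\ge d$.
\item If $i$ is narrow, then $|N[v_i]\setminus W_i|=O(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For full indices $i,j$ with $3\le j-i\le2\rho$, Corollary~\ref{cor:block} gives a set $E_{ij}$ of $O(t)$ edges meeting all $v_{i-1}$--$v_{j+1}$ walks of length at most four. For a full index $i$, Lemma~\ref{lem:paths} gives at least $\varepsilon\eta-O(t)$ vertices $u$ with $v_{i-1}\to u\to v_{i+1}$, and all of them have level $i$. Among them choose a vertex $u_i$ incident with no exceptional edge and with no edge of any set $E_{ij}$ or $E_{ji}$. This is possible because only $O(t)$ candidates are excluded.

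If $i$ and $j\ge i+3$ are full, then $N[u_i]\cap N[u_j]=\emptyset$. For $j-i>2\rho$ this holds because all edges at $u_i$ and $u_j$ belong to $G_0$. For $j-i\le2\rho$, a common vertex would give a $v_{i-1}$--$v_{j+1}$ walk of length at most four with every edge incident with $u_i$ or $u_j$, and this walk would avoid $E_{ij}$.

For a vertex $z$ put
\[
A(z)=\{i\text{ full}:z\in N[u_i]\},\qquad A'(z)=A(z)\cup\{i\text{ narrow}:z\in N_{G_0}[v_i]\}.
\]
The elements of $A'(z)$ are within $\rho$ of $f(z)$, and any two elements of $A(z)$ differ by at most two. If $A'(z)$ is nonempty and any two of its elements differ by at most two, choose $g(z)\in[0,\ell]$ within one of all of them. Failing that, choose $g(z)\in[0,\ell]$ within one of all elements of $A(z)$ if this set is nonempty, and put $g(z)=f(z)$ if it is empty. Then $|g-f|\le\rho+1$, and $N[u_i]\subseteq W_i$ for every full $i$. This proves (i).

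Let $i$ be narrow and $z\in N_{G_0}[v_i]\setminus W_i$. Then $A'(z)$ contains indices $j,j'$ with $|j-j'|\ge3$, both narrow and within $2\rho$ of $i$. So $z\in N[a]\cap N[b]$, where $a$ is $u_j$ or $v_j$ and $b$ is $u_{j'}$ or $v_{j'}$. There are $O(1)$ such pairs $a,b$, and each accounts for $O(t)$ vertices by Corollary~\ref{cor:block}. Since $v_i$ is incident with $O(1)$ exceptional edges, (ii) follows.
\end{proof}

The vertices of heavy levels will pay for the wide indices. For $j\in[0,\ell]$, let $n_j$ be the number of vertices of $B_j$ whose level is not heavy, increased by $2d$ if $j$ is wide. Put $n_j=0$ for all other $j$. A heavy level makes at most $2000\rho+1$ indices wide, so
\begin{equation}\label{eq:total}
\sum_{j=0}^{\ell}n_j\le n .
\end{equation}
The \emph{surplus} at $i\in[0,\ell]$ is $s_i=n_{i-1}+n_i+n_{i+1}-d$.

\begin{lemma}\label{lem:surplus}
Let $i\in[0,\ell]$.
\begin{enumerate}
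\item We have $s_i\ge-O(t)$.
\item If $s_i<d$, then each $j\in\{i-1,i,i+1\}$ is not wide and has $n_j=|B_j|$, and $|N[v_i]\triangle W_i|\le s_i+O(t)$.
\item If $0<i<\ell$, $0\le\sigma<d$, $s_{i-1},s_{i+1}\le\sigma$ and $n_i\ge2\sigma+2\eta$, then $s_i\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If one of $i-1,i,i+1$ is wide, then $s_i\ge d$. Otherwise $W_i$ contains no vertex of a heavy level, and $|W_i|=d+s_i$. Since $|N[v_i]|\ge d$, parts (i) and (ii) follow from Lemma~\ref{lem:bags}(ii).

In (iii), part (ii) shows that $i$ is narrow and that each of $N[v_{i-1}]$ and $N[v_{i+1}]$ misses at most $\sigma+O(t)$ of the $n_i$ vertices of $B_i$. Hence $i$ is full, and Lemma~\ref{lem:bags}(i) applies.
\end{proof}

\section{Counting along steady intervals}\label{sec:steady}

An index $j$ is \emph{thin} if $n_j<\beta$. All congruences below are modulo three. For an interval $J\subseteq[0,\ell]$ and a residue $r$, put
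\[
S_r(J)=\sum_{i\in J,\ i\equiv r}s_i .
\]
Since $n_{i+3}-n_i=s_{i+2}-s_{i+1}$, we have
\begin{equation}\label{eq:drift}
n_j-n_i=S_{i+2}([i,j])-S_{i+1}([i,j])\qquad(0\le i\le j\le\ell,\ i\equiv j).
\end{equation}
Call $J$ \emph{steady} if $|S_r(J')|\le\eta$ for every residue $r$ and every initial subinterval $J'$ of $J$, including $J$ itself. The next bound does not depend on the length of $J$, and this is what allows $n$ to be arbitrarily large compared with $d$.

\begin{proposition}\label{prop:steady}
If $J$ is steady and contains no two consecutive thin indices, then $S_r(J)\ge-O(t)$ for every residue $r$.
\end{proposition}

\begin{proof}
Let $J=[\alpha,\omega]$, and write $X\approx Y$ if $|X\triangle Y|=O(\eta)$. Every subinterval $J'$ of $J$ has $|S_{r'}(J')|\le2\eta$ for each residue $r'$. In particular, $|s_i|\le2\eta$ for $i\in J$. By Lemma~\ref{lem:surplus}(ii), every $i\in J$ is narrow and satisfies
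\[
n_i=|B_i|,\qquad |W_i|=d+s_i\qquad\text{and}\qquad N[v_i]\approx W_i .
\]

If $n_i\ge6\eta$ for all $i\equiv r$ with $\alpha<i<\omega$, then these indices have $s_i\ge0$ by Lemma~\ref{lem:surplus}(iii), and Lemma~\ref{lem:surplus}(i) handles $\alpha$ and $\omega$. Otherwise \eqref{eq:drift} gives the first of the following bounds, and the assumption on thin indices gives the second:
\begin{equation}\label{eq:sizes}
n_i\le10\eta\quad(i\in J,\ i\equiv r),\qquad n_i\ge\beta\quad(\alpha<i<\omega,\ i\not\equiv r).
\end{equation}
Put $J_1=[\alpha+10\rho,\omega-10\rho]$ and $I=\{i\in[\alpha+20\rho,\omega-20\rho]:i\equiv r\}$. By Lemma~\ref{lem:surplus}(i), it suffices to prove $\sum_{i\in I}s_i\ge-O(t)$, and we may assume that $I\ne\emptyset$. We first show that the corresponding levels lie along a strand.

\emph{Neighbourhoods in a level.} We claim that
\begin{equation}\label{eq:window}
N[z]\approx W_{f(z)}\qquad\text{whenever }f(z)\in J_1 .
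\end{equation}
Let $i=f(z)$. By Lemma~\ref{lem:few}, all but $O(1)$ vertices of $N[z]$ lie in bags $B_j$ with $|j-i|\le2\rho+1$. If also $|j-i|\ge2$, choose $j'\in\{j-1,j+1\}$ with $|j'-i|\ge3$. Then $B_j\subseteq W_{j'}\approx N[v_{j'}]$, so $|N[z]\cap B_j|=O(\eta)$ by Corollary~\ref{cor:block}. Hence $|N[z]\setminus W_i|=O(\eta)$. As $|N[z]|\ge d$ and $|W_i|\le d+2\eta$, this proves \eqref{eq:window}.

\emph{Neighbourhoods in a bag.} We claim that, for $j\in J_1$, all but $O(\eta)$ vertices of $B_j$ are near twins of $v_j$. For each $h$ with $2\le h\le4\rho$, use Corollary~\ref{cor:block} to fix $O(t)$ edges meeting all walks of length at most three between $v_{j-1}$ and $v_{j+h+1}$, and between $v_{j-h-1}$ and $v_{j+1}$. Let $Y$ be the set of ends of all these edges, so that $|Y|=O(t)$. All but $O(\eta)$ vertices of $B_j$ lie outside $Y$ and are adjacent to both $v_{j-1}$ and $v_{j+1}$. Let $z$ be such a vertex.

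If $z'$ is a common neighbour of $z$ and $v_{j+h+1}$, then the walk $v_{j-1},z,z',v_{j+h+1}$ shows that $z'\in Y$. Since $B_{j+h}\subseteq W_{j+h+1}\approx N[v_{j+h+1}]$, the vertex $z$ has $O(\eta)$ neighbours in $B_{j+h}$. The same holds for $B_{j-h}$. Its neighbours in more distant bags are joined to it by exceptional edges, so there are $O(1)$ of them. Thus $|N[z]\setminus W_j|=O(\eta)$, and as before $N[z]\approx W_j\approx N[v_j]$. The claim follows because $\eta=o(\theta)$.

\emph{The classes.} For $i\equiv r$, call the sets
\[
L_i=f^{-1}(i)\qquad\text{and}\qquad C_i=f^{-1}(\{i+1,i+2\})
\]
\emph{parts}, and order them by level. Let $j<j'$ belong to $J_1$. The set $W_j\triangle W_{j'}$ equals $B_{j-1}\cup B_{j+2}$ if $j'=j+1$, and contains $B_{j-1}\cup B_j$ otherwise. The set $W_j\cap W_{j'}$ equals $B_j\cup B_{j+1}$ if $j'=j+1$, equals $B_{j+1}$ if $j'=j+2$, and is empty otherwise. Now use \eqref{eq:sizes} and \eqref{eq:window}, together with $\eta=o(\theta)$ and $\theta=o(\beta)$. Two vertices with levels in $J_1$ are near twins exactly when they lie in the same part, and they are close exactly when they lie in the same part or in consecutive parts.

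A vertex close to a vertex of $L_i\cup C_i$, where $i\in I$, has its level in $J_1$. Consequently the parts $L_i,C_i$ with $i\in I$ are classes of degree at most two. In their natural order they form a path $P$ in one strand.

Let $i\in I$. By the claim about bags, $C_i$ contains all but $O(\eta)$ vertices of $B_{i+1}\cup B_{i+2}$. Hence $|C_i|\ge|W_{i+1}|-n_i-O(\eta)\ge d-O(\eta)$. The class $L_i$ meets only bags $B_j$ with $|j-i|\le\rho+1$. It has at most $10\eta$ vertices in $B_i$. By the same claim it has $O(\eta)$ vertices in each other such $B_j$, since $v_j\notin L_i$. So the small classes of $P$ are exactly the classes $L_i$.

\emph{Excluding shortcuts.} Split $P$ into at most two subpaths, each occupying an interval of positions; two are needed only if the strand is a cycle. On each subpath, the positions are monotone in the levels. A shortcut with span inside one of these intervals joins two different classes $L_i$, whose levels differ by at least three. It cannot be directed in $D$ towards its end of higher level. So Lemma~\ref{lem:shortcuts}(ii) applies to each interval. Mark the classes at the positions which it supplies, and also the first and last class of each subpath. The marked classes occupy at most $16$ levels, which we also call marked. If $\mu<\mu'$ are consecutive marked levels, then no shortcut has all its vertices at levels strictly between $\mu$ and $\mu'$.

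\emph{The count.} Delete from $I$ the $O(1)$ indices within $10\rho$ of a marked level. Their total surplus is at least $-O(t)$. The remaining indices form $O(1)$ progressions $I'=\{i_1,i_1+3,\dots,i_2\}$, each satisfying $\mu+10\rho<i_1\le i_2<\mu'-10\rho$ for two consecutive marked levels $\mu,\mu'$. Fix one of them and put
\[
U=\bigcup_{i\in I'}W_i=B_{i_1-1}\cup\dots\cup B_{i_2+1}.
\]
All vertices of $U$ have levels strictly between $\mu$ and $\mu'$. The sets $N[v_i]\cap U$ with $i\in I'$ are pairwise disjoint, since a common vertex would give a shortcut of the kind just excluded.

For the $O(1)$ indices $i\in I'$ within $3\rho$ of $i_1$ or $i_2$, Lemma~\ref{lem:bags}(ii) gives $|N[v_i]\setminus U|=O(t)$. For any other $i\in I'$, a vertex $z\in N[v_i]\setminus U$ has $f(z)<i_1+\rho$ or $f(z)>i_2-\rho$. The edge $v_iz$ is then exceptional and meets $Z_{i_1}(1)$ or $Z_{i_2}(1)$. By Lemma~\ref{lem:few}, there are $O(1)$ such edges altogether. Therefore
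\[
\sum_{i\in I'}(d+s_i)=|U|\ge\sum_{i\in I'}|N[v_i]\cap U|\ge d|I'|-O(t).
\]
Summing over the progressions proves the proposition.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

Cut $[0,\ell]$ between $i$ and $i+1$ whenever both indices are thin, and call the resulting intervals \emph{segments}. A segment $[\alpha,\omega]$ contains no two consecutive thin indices, and it satisfies $n_{\alpha-1},n_{\omega+1}<\beta$. We show that each segment separately has enough vertices for its length.

\begin{lemma}\label{lem:segment}
Let $J$ be a segment with $m$ indices, and put $\nu=\sum_{i\in J}n_i$.
\begin{enumerate}
\item If $m\equiv0$, then $\nu\ge md/3$.
\item If $m\not\equiv0$, then $\nu\ge\lceil m/3\rceil d-3\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $J=[\alpha,\omega]$, $S=\sum_{i\in J}s_i$ and $S^+=\max\{S,0\}$. Summing the definition of $s_i$ gives
\begin{equation}\label{eq:sum}
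3\nu=md+S+n_\alpha+n_\omega-n_{\alpha-1}-n_{\omega+1}\ge md+S+n_\alpha-2\beta .
\end{equation}

Starting from the left, repeatedly remove the shortest initial interval which is not steady, and call it a \emph{block}. Let $N$ be the number of blocks. What remains at the end is steady, possibly empty. A block is a steady interval followed by one index. By Proposition~\ref{prop:steady} and Lemma~\ref{lem:surplus}(i), every initial subinterval $J'$ of a block or of the remainder has $S_r(J')\ge-O(t)\ge-\eta/10$ for all $r$.

As a block is not steady, one of its three residue sums must then exceed $\eta$, and its total surplus is at least $0.8\eta$. Hence
\[
S\ge0.8N\eta-0.3\eta,\qquad\text{and so}\qquad N=O(1+S^+/\eta).
\]
Each residue sum of a block exceeds the total surplus of that block by at most $0.2\eta$. Every initial subinterval $J'$ of $J$ consists of some blocks followed by a steady interval, and thus
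\begin{equation}\label{eq:partial}
-O\bigl(t(1+S^+/\eta)\bigr)\le S_r(J')\le(S+0.3\eta)+0.2N\eta+\eta=O(S^++\eta).
\end{equation}

Suppose that $m\equiv0$. By \eqref{eq:sum}, we may assume that $S+n_\alpha<2\beta$. Then $S<2\beta$, and $n_\alpha<3\beta$ because $S\ge-\eta$. By \eqref{eq:partial}, all residue sums over subintervals of $J$ are $O(\beta)$ in absolute value. In particular, $|s_i|=O(\beta)$ on $J$, and
\[
n_{\alpha+1}=d+s_\alpha-n_{\alpha-1}-n_\alpha\ge d-O(\beta).
\]
By \eqref{eq:drift}, the bound $n_i\ge d-O(\beta)$ holds for all $i\in\{\alpha+1,\alpha+4,\dots,\omega-1\}$. Lemma~\ref{lem:surplus}(iii), with $\sigma=O(\beta)$, gives $s_i\ge0$ for each of these $m/3$ indices. The triples centred at them partition $J$, so $\nu\ge md/3$.

Suppose that $m\not\equiv0$. If $S\ge3d$, then \eqref{eq:sum} gives $\nu\ge(m+2)d/3\ge\lceil m/3\rceil d$. Otherwise \eqref{eq:partial} gives $S_\alpha(J)\ge-O(td/\eta)\ge-\beta$. There are $\lceil m/3\rceil$ indices $i\in J$ with $i\equiv\alpha$, and the triples centred at them are disjoint subsets of $[\alpha-1,\omega+1]$. Hence
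\[
\nu+2\beta\ge\lceil m/3\rceil d+S_\alpha(J)\ge\lceil m/3\rceil d-\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=\delta+1$. Choose $\delta_0$ so that, for $\delta\ge\delta_0$, all preceding estimates hold, $27\beta\le d$ and $6\beta\le\delta^{2/3}$. None of these requirements involves $G$ or $n$. Let $D$ be the strong orientation of Section~\ref{sec:orientation}, with diameter $\ell$.

Let the segments have $m_1,\dots,m_h$ indices, so that $\sum_jm_j=\ell+1$, and let $q$ be the number of $m_j$ not divisible by three. By \eqref{eq:total} and Lemma~\ref{lem:segment},
\begin{equation}\label{eq:final}
n\ge d\sum_{j=1}^h\Bigl\lceil\frac{m_j}{3}\Bigr\rceil-3\beta q\ge\frac{(\ell+1)d}{3}+q\Bigl(\frac d3-3\beta\Bigr).
\end{equation}
The last term is nonnegative. Thus $\ell+1\le3n/d$, which is the first bound.

If $q\le2$, the first inequality in \eqref{eq:final} gives $n\ge\lceil(\ell+1)/3\rceil d-6\beta$. If $q\ge3$, the second gives $n\ge(\ell+3)d/3\ge\lceil(\ell+1)/3\rceil d$. In both cases
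\[
\Bigl\lceil\frac{\ell+1}{3}\Bigr\rceil\le\Bigl\lfloor\frac{n+\delta^{2/3}}{d}\Bigr\rfloor ,
\]
and the second bound follows.
\end{proof}

\section*{Artificial intelligence use declaration}

The proofs and the text of this paper were produced by Anthropic's Claude. They have not been refereed or formally verified.

\end{document}
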